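# Every separable representation of a higher-rank graph C\*-algebra is projective up to an automorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farsi, Gillaspy, Jorgensen, Kang and Packer proved that every monic representation of a finite $k$-graph algebra comes from a $\Lambda$-projective system. We remove the monic hypothesis at the price of one automorphism. For every row-finite $k$-graph without sources, every separable representation of $C^*(\Lambda)$ comes from a $\Lambda$-projective system after composition with an asymptotically inner automorphism. We determine exactly which representations can be made monic in this way. For simple purely infinite algebras, semibranching function systems suffice. The automorphism can be omitted for all representations if and only if $C^*(\Lambda)$ is of type I.

## 1. Introduction

Throughout, $\Lambda$ is a row-finite $k$-graph with no sources, and $A=C^*(\Lambda)$ has generators $s_\lambda$. This algebra is separable and nuclear [KP]. Let $X=\Lambda^\infty$, with cylinders $Z(\lambda)$ and shifts $\sigma^n$. The projections $p_\lambda=s_\lambda s_\lambda^*$ generate the diagonal $D\cong C_0(X)$. **All representations are nondegenerate and act on separable Hilbert spaces.**

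A *$\Lambda$-projective system* on a standard probability space $(\Omega,m)$ consists of Borel sets $\Omega_\lambda\subset\Omega_{r(\lambda)}$, nonsingular isomorphisms $\tau_\lambda:\Omega_{s(\lambda)}\to\Omega_\lambda$, and functions $f_\lambda$ supported on $\Omega_\lambda$. Modulo null sets, $\{\Omega_\lambda:d(\lambda)=n\}$ must partition $\Omega$ for each $n$, and
$$\tau_v=\mathrm{id},\qquad \tau_\lambda\tau_\eta=\tau_{\lambda\eta},\qquad |f_\lambda|^2=\frac{d(m\circ\tau_\lambda^{-1})}{dm},\qquad f_\lambda\cdot(f_\eta\circ\tau_\lambda^{-1})=f_{\lambda\eta}.$$
The coding map $\tau^{d(\lambda)}$ equals $\tau_\lambda^{-1}$ on $\Omega_\lambda$. Such a system gives a representation in which $s_\lambda$ acts on $L^2(\Omega,m)$ by $\xi\mapsto f_\lambda\cdot(\xi\circ\tau_\lambda^{-1})$.

We call a representation $\pi$:

- *projective* if it is unitarily equivalent to one of this form;
- *semibranching* if moreover one can take all $f_\lambda\ge0$;
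- *monic* if $\pi(D)$ has a cyclic vector, or equivalently if $\pi(D)''$ is maximal abelian (a masa) in $B(H)$;
- *multiplicity-free* if $\pi(A)'$ is abelian.

Allowing $\sigma$-finite $m$ gives the same classes. The definitions in [FGJKP1] also require $\pi(s_v)\ne0$ for every vertex $v$. We drop this requirement. Our automorphisms preserve kernels, so the results apply with the original definitions whenever $\pi$ satisfies it.

### Previous results

The monic representation theorem ([FGJKP1, Theorem 8.2], [FGJKP2, Theorem 4.2]) concerns finite $\Lambda$. It says that the monic representations are exactly those given by projective systems on $X$ with $\tau_\lambda x=\lambda x$. It generalizes work of Dutkay–Jorgensen [DJ] and Bezuglyi–Jorgensen [BJ]. Farsi, Gillaspy and Gonçalves extended it to row-finite $\Lambda$ [FGG].

Beyond the monic case, purely atomic representations are studied in [FGJKP3]. Gonçalves–Royer [GR] give classes of graphs all of whose representations come from branching systems; see also [ER]. Brothier, Sims and Wijesena [BSW] classify the representations of finite Pythagorean dimension by a different method.

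An automorphism is *asymptotically inner* if it is the pointwise norm limit of $\operatorname{Ad}u_t$ for a continuous path of unitaries in the unitization. Such automorphisms form a group $\operatorname{AInn}(A)$ and fix every closed ideal. Kishimoto, Ozawa and Sakai [KOS] proved that irreducible representations with the same kernel are conjugate under this group. Together with [SW], this already gives the irreducible case of Theorem A. Conjugacy theorems for type III representations appear in [FKK, Ki, GN].

### New results

Write $x\,R\,y$ if $\sigma^px=\sigma^qy$ for some $p,q$, and let $[x]$ be the class, or *orbit*, of $x$. Call $x$ *periodic* if $\sigma^px=\sigma^qx$ for some $p\neq q$. Let $X_{\rm d}$ be the set of paths whose orbit is discrete in the relative topology. Let $X_{\rm dp}$ be the set of periodic paths in $X_{\rm d}$. Both are invariant Borel sets.

If $P_\pi$ is the spectral measure of $\pi|_D$, let $\pi^{\rm dp}$ be the subrepresentation on $P_\pi(X_{\rm dp})H$. The zero representation counts as monic.

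**Theorem A.** *Let $\pi$ be any representation of $A=C^*(\Lambda)$.*

1. *There is $\alpha\in\operatorname{AInn}(A)$ such that $\pi\circ\alpha$ is projective.*
2. *There is $\alpha\in\operatorname{AInn}(A)$ such that $\pi\circ\alpha$ is monic if and only if $\pi$ is multiplicity-free and $\pi^{\rm dp}$ is monic.*
3. *Suppose $A$ is simple. If $A$ is purely infinite, or if $\pi(A)''$ is of type III, then $\pi\circ\alpha$ is semibranching for some $\alpha\in\operatorname{AInn}(A)$. The same holds if $\pi$ is multiplicity-free, and then one can take $\Omega=X$ and $\tau_\lambda x=\lambda x$.*

**Theorem B.**

1. *Every representation of $A$ is projective if and only if $A$ is of type I, if and only if $X_{\rm d}=X$. Otherwise some irreducible representation is not projective.*
2. *Every representation of $A$ is semibranching if and only if $X_{\rm d}=X$ and $X_{\rm dp}=\emptyset$.*

Thus Theorem A(1) needs no hypothesis on $\pi$, and Theorem B shows that the automorphism is unavoidable. To my knowledge, Theorem A is new even for the Cuntz algebras.

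Consider the main setting of [FGJKP1], where $\Lambda$ is finite and strongly connected. All orbits are then dense, so $X_{\rm d}=\emptyset$ unless $X$ is finite. Apart from that degenerate case, *the representations that are monic up to an automorphism are exactly the multiplicity-free ones*, whether or not $\Lambda$ is aperiodic. For finite $\Lambda$ with $A$ simple, A(3) also shows that every multiplicity-free representation embeds, after an automorphism, in the universal representation of [FGJKP1, §9].

The proof splits $\pi$ into two central summands. The first is controlled by finite vertex projections and is already projective (§4). For the second we build a projective representation with the same von Neumann algebra and the same ranks (§§5–6). This construction is the main new step, and it must handle non-simple $A$ and non-factorial $\pi$. A transfer theorem (§3), which is essentially known, then supplies $\alpha$.

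## 2. Preliminaries

Let $\Gamma=\{g_0=\mathrm{id},g_1,\dots\}$ be the countable group of homeomorphisms of $X$ generated by the swaps $\lambda x\leftrightarrow\eta x$, where $s(\lambda)=s(\eta)$ and $Z(\lambda)\cap Z(\eta)=\emptyset$. Its orbits are the $R$-classes.

The path groupoid $G$ is covered by the bisections $Z(\lambda,\eta)=\{(\lambda x,d(\lambda)-d(\eta),\eta x)\}$. A representation $\pi$ extends to Borel bisections in the standard way. Write $B=\bigsqcup_iB_i$ with $B_i\subset Z(\lambda_i,\eta_i)$ Borel, and put
$$\pi(B)=\sum_i\pi(s_{\lambda_i}s_{\eta_i}^*)P_\pi(s(B_i))\in\pi(A)''.$$
This is independent of choices, and $\pi(BB')=\pi(B)\pi(B')$ and $\pi(B^{-1})=\pi(B)^*$. In particular, $P_\pi(gE)$ and $P_\pi(E)$ are equivalent in $\pi(A)''$ for $g\in\Gamma$, and $P_\pi(E)$ is central when $E$ is invariant.

Let $2^\omega$ be the space of binary sequences $(y_1,y_2,\dots)$, and let $E_0$ be eventual equality on it.

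Von Neumann algebras have separable predual. A partial isometry $u$ *normalizes* an abelian algebra $\mathcal C$ if $u\mathcal Cu^*\subset\mathcal C$ and $u^*\mathcal Cu\subset\mathcal C$. A masa $\mathcal C\subset M$ is *Cartan* if it is the range of a faithful normal conditional expectation and its normalizing partial isometries generate $M$.

We use standard direct integral and modular theory [Di, Ta], the Jankov–von Neumann selection theorem, and the following results.

**(Q1)** [SW, Theorem 3.2]. For $x\in X$ and $z\in\mathbb T^k$ there is an irreducible representation $\pi_{x,z}$ on $\ell^2([x])$. The operator $\pi_{x,z}(s_\lambda)$ sends $\delta_y$ to $z^{d(\lambda)}\delta_{\lambda y}$ if $r(y)=s(\lambda)$, and to $0$ otherwise. The kernel of $\pi_{x,z}$ depends only on $\overline{[x]}$ and $z$, and every primitive ideal is such a kernel. Since $A$ is separable, kernels of factor representations are primitive.

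**(Q2)** [CGNN]; see also the introduction of [HW]. Let $\pi,\rho$ be nondegenerate $*$-homomorphisms from a nuclear C\*-algebra into a von Neumann algebra $M$. Suppose they have *the same rank*, meaning that the range projections of $\pi(a)$ and $\rho(a)$ are equivalent in $M$ for every $a$. Then each is a pointwise $\sigma$-weak limit of conjugates of the other by unitaries of $M$.

**(Q3)** (Haagerup; [KOS, Lemma 4.2].) Let $\theta$ be a representation of a C\*-algebra $C$ with $\theta(C)''$ injective. Given a vector $\xi$, a finite set $F\subset C$ and $\delta>0$, there are $x_1,\dots,x_l\in C$ with $\sum\|x_i\|^2\le1$ and
$$\Big\|\theta\Big(\sum x_ix_i^*\Big)\xi-\xi\Big\|<\delta,\qquad \Big\|\Big[a,\sum x_ibx_i^*\Big]\Big\|\le\delta\|b\|\quad(a\in F,\ b\in C).$$

**(Q4)** (Russo–Dye–Palmer; [BD, §38].) The unit ball of a unital C\*-algebra is the closed convex hull of $\{e^{ih}:h=h^*\}$.

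**(Q5)** [FM]. If $\mathcal C\subset M$ is Cartan, then $\mathcal C\vee J\mathcal CJ$ is a masa in $B(L^2(M))$.

Let $S$ be a countable Borel equivalence relation on $Y$ with a quasi-invariant probability measure $m$. Its algebra $L(S,m)$ acts standardly on $L^2(S)=\int^\oplus\ell^2([y]_S)\,dm(y)$ and has Cartan subalgebra $L^\infty(Y,m)$. The algebra $JL^\infty(Y,m)J$ is the diagonal algebra of this integral. The centre of $L(S,m)$ consists of the invariant functions, and $1_BL(S,m)1_B\cong L(S|_B,m|_B)$.

**(Q6)** [Co, Kr, Ha]. Every injective factor is generated by a Cartan subalgebra and one normalizing unitary.

**(Q7)** [FM], [CFW], [DJK, Theorem 7.1]. An injective von Neumann algebra with a Cartan subalgebra is isomorphic to $L(E_0|_Y,m)$ for some Borel set $Y\subset2^\omega$ and some quasi-invariant $m$.

**(Q8)** [Ka, §3]. In a finite von Neumann algebra, every projection is equivalent to one in any given masa.

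## 3. The transfer theorem

**Theorem 3.1.** *Let $\pi,\rho:A\to M$ be $*$-homomorphisms with $\sigma$-weakly dense range and the same rank. Then $\pi\circ\alpha=\operatorname{Ad}w\circ\rho$ for some $\alpha\in\operatorname{AInn}(A)$ and some unitary $w\in M$.*

I claim no novelty for this statement. It combines (Q2) with the intertwining method of [KOS, FKK, Ki]; compare [GN] for simple algebras. Here is a short proof of the form we need.

*Proof.* Adjoin a unit to $A$ if necessary. Let $M$ act with a separating unit vector $\xi$, and let $(a_i)$ be dense in the unit ball of $A$. Give the $*$-homomorphisms $A\to M$ the metric
$$\sum_i2^{-i}\|(\theta(a_i)-\theta'(a_i))\xi\|.$$
It induces pointwise strong convergence, which for $*$-homomorphisms agrees with pointwise $\sigma$-weak convergence. By (Q2), the unitary orbits of $\pi$ and $\rho$ have the same closure.

**Claim.** *Let $\theta$ have dense range, let $F\subset A$ be finite, and let $\varepsilon>0$. Every unitary conjugate of $\theta$ sufficiently close to $\theta$ has the form $\operatorname{Ad}w\circ\theta\circ\operatorname{Ad}e^{ih}$, where $w\in M$ is unitary, $h=h^*\in A$, $\|w\xi-\xi\|<\varepsilon$, and $\|[h,a]\|<\varepsilon$ for $a\in F$.*

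It suffices to treat all large $n$ in a sequence $\operatorname{Ad}u_n\circ\theta\to\theta$. Put $y_n=u_n^*$, so that $\|[\theta(a),y_n]\xi\|\to0$ for every $a$.

Take $x_i$ as in (Q3), for any finite set and any $\delta$, and put $e=\sum x_ix_i^*$. By Kaplansky density, choose contractions $b_n\in A$ with $(\theta(b_n)-y_n)\theta(x_i^*)\xi\to0$ for each $i$. Then
$$\theta\Big(\sum_i x_ib_nx_i^*\Big)\xi=\sum_i\theta(x_i)y_n\theta(x_i^*)\xi+o(1)=\theta(e)y_n\xi+o(1)=y_n\theta(e)\xi+o(1),$$
and $y_n\theta(e)\xi$ is within $\delta$ of $y_n\xi$. A diagonal argument gives contractions $c_n\in A$ with
$$\|[c_n,a]\|\to0\quad(a\in A),\qquad \|\theta(c_n)\xi-y_n\xi\|\to0.$$

The bounded central sequences form a unital C\*-subalgebra of $\ell^\infty(A)$. By (Q4), $(c_n)$ is within $\varepsilon^2/4$ of a finite convex combination of sequences $(e^{-ih_n^l})_n$, where each $(h_n^l)_n$ is self-adjoint and central. Hence, for each large $n$, some $h=h^l_n$ satisfies
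$$\operatorname{Re}\langle\theta(e^{-ih})\xi,y_n\xi\rangle>1-\varepsilon^2/2.$$
Taking $w=u_n\theta(e^{-ih})$ proves the claim.

We now construct maps $\theta_n$, open balls $\mathcal U_n$ about $\theta_n$ of radius at most $2^{-n}$, and unitaries $V_n\in A$ and $W_n\in M$. They will satisfy
$$\theta_{n+1}\in\mathcal U_n,\qquad \theta_n=\operatorname{Ad}W_n\circ\theta_{n\bmod2}\circ\operatorname{Ad}V_n.$$
Once $\theta_n,V_n,W_n$ are known, use the claim to choose $\mathcal U_n$ so small that the resulting $w,h$ satisfy
$$\|w\xi-\xi\|<2^{-n},\qquad\|(w-1)W_n\xi\|<2^{-n},\qquad \|[h,a]\|<2^{-n}\quad(a\in\{a_i,V_n^*a_iV_n:i\le n\}).$$
The middle condition can be arranged because $\xi$ is separating.

Start with $\theta_0=\pi$, a unitary conjugate $\theta_1\in\mathcal U_0$ of $\rho$, and $V_0,V_1,W_0,W_1$ all equal to $1$. Since $\theta_{n+1}$ lies in the closure of the orbit of $\theta_n$, that orbit contains some $\theta_{n+2}\in\mathcal U_n\cap\mathcal U_{n+1}$. Write $\theta_{n+2}=\operatorname{Ad}w_n\circ\theta_n\circ\operatorname{Ad}e^{ih_n}$ as above, and put $V_{n+2}=V_ne^{ih_n}$ and $W_{n+2}=w_nW_n$.

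Along each parity $r\in\{0,1\}$, both $\operatorname{Ad}V_n$ and $\operatorname{Ad}V_n^*$ converge pointwise in norm. So $\operatorname{Ad}V_n$ converges to an automorphism $\alpha_r$. The paths $V_ne^{ish_n}$, $0\le s\le1$, show that $\alpha_r$ is asymptotically inner. Likewise $W_n$ and $W_n^*$ converge strongly, so $W_n$ converges to a unitary $W^{(r)}$.

Since the distance from $\theta_n$ to $\theta_{n+1}$ tends to $0$,
$$\operatorname{Ad}W^{(0)}\circ\pi\circ\alpha_0=\operatorname{Ad}W^{(1)}\circ\theta_1\circ\alpha_1.$$
Take $\alpha=\alpha_0\alpha_1^{-1}$. ∎

## 4. Cartan subalgebras give projective systems

**Lemma 4.1.** *A representation $\pi$ is projective if and only if some masa $\mathcal B\subset B(H)$ is normalized by every $\pi(s_\lambda)$.*

*Proof.* For a projective system take $\mathcal B=L^\infty(\Omega,m)$.

Conversely, identify $(H,\mathcal B)$ with $(L^2(\Omega,m),L^\infty(\Omega,m))$. Each $\pi(p_\lambda)$ lies in $\mathcal B$, so it is the indicator of a set $\Omega_\lambda$. Conjugation by $\pi(s_\lambda)$ is an isomorphism $L^\infty(\Omega_{s(\lambda)})\to L^\infty(\Omega_\lambda)$. By point realization it has the form $b\mapsto b\circ\tau_\lambda^{-1}$.

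Put $f_\lambda=\pi(s_\lambda)1$. Then $\pi(s_\lambda)b=f_\lambda\cdot(b\circ\tau_\lambda^{-1})$ for bounded $b$. Since $\pi(s_\lambda)$ is isometric on $L^2(\Omega_{s(\lambda)})$, we get the formula for $|f_\lambda|^2$. The other identities follow from the Cuntz–Krieger relations. ∎

This is the argument of [FGJKP1], whose monic theorem is the case $\mathcal B=\pi(D)''$.

**Lemma 4.2.** *Let $\mathcal C\subset M$ be Cartan. Every normal representation of $M$ is equivalent to one on $\bigoplus_iJq_iJ\,L^2(M)$, for some projections $q_i\in\mathcal C$. Consequently, if $M=\pi(A)''$ and every $\pi(s_\lambda)$ normalizes $\mathcal C$, then $\pi$ is projective.*

*Proof.* We first show that for each nonzero projection $e\in M$ there is a nonzero projection $q\in\mathcal C$ with $q\precsim e$. After a central cut, $M$ is of type III or semifinite. In type III, $e$ is equivalent to its central support, which lies in $\mathcal C$.

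In the semifinite case, take a faithful normal state that factors through the expectation onto $\mathcal C$. Its density with respect to a trace commutes with $\mathcal C$, and hence is affiliated with $\mathcal C$. The spectral projections of this density for $[1/n,\infty)$ are finite and increase to $1$. So one of them, $q'$, has a nonzero subprojection $f\precsim e$. Apply (Q8) to $f$ and the masa $q'\mathcal C\subset q'Mq'$.

Every cyclic normal representation is equivalent to one on some $JeJ\,L^2(M)$. A maximality argument now gives the first assertion. By (Q5), $\mathcal C\vee J\mathcal CJ$ restricts to a masa on each summand. The direct sum of these masas is normalized by the $\pi(s_\lambda)$, so Lemma 4.1 applies. ∎

**Proposition 4.3.** *Let $M=\pi(A)''$, and let $\mathcal C$ be the von Neumann algebra generated by $\pi(D)$ and the centre of $M$. Suppose the projections of $\mathcal C$ that are finite in $M$ have supremum $1$. Then $\mathcal C$ is Cartan and $\pi$ is projective. If moreover $P_\pi$ vanishes on the set of periodic paths, then $\mathcal C=\pi(D)''$.*

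*Proof.* Write $1=\sum q_i$ with $q_i\in\mathcal C$ finite, and choose faithful normal tracial states $\operatorname{tr}_i$ on $q_iMq_i$. The faithful normal functional $\sum2^{-i}\operatorname{tr}_i(q_i\cdot q_i)$ has $\mathcal C$ in its centralizer. Its modular group therefore preserves $N=\pi(D)'\cap M$. Takesaki's theorem gives a faithful normal expectation $\mathbb E:M\to N$.

For $n\in\mathbb Z^k$, the Borel bisection $B_n=\{(x,n,x)\in G\}$ commutes with every bisection. Hence $U_n=\pi(B_n)$ is central.

Let $b=\pi(s_\lambda s_\eta^*)$ and $n=d(\lambda)-d(\eta)$. Partition $Z(\eta)$ into the fixed set $F$ of $\eta x\mapsto\lambda x$ and countably many compact open sets $V_i$, each disjoint from its image $V_i'$. We have $bP_\pi(F)=U_nP_\pi(F)$, while
$$\mathbb E(bP_\pi(V_i))=P_\pi(V_i')\mathbb E(b)P_\pi(V_i)=0.$$
So $\mathbb E(b)=U_nP_\pi(F)$.

Such elements $b$ span a dense subspace of $M$, so $N$ is generated by $\pi(D)$ and the $U_n$. Thus $N\subset\mathcal C\subset N$, and $\mathcal C$ is a masa with expectation. Each $\pi(s_\lambda)$ normalizes it, so it is Cartan and Lemma 4.2 applies. Under the last hypothesis, $U_n=0$ for $n\ne0$. ∎

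In particular, every representation generating a finite von Neumann algebra is projective, with no automorphism needed.

## 5. Three preparatory lemmas

**Lemma 5.1.** *Let $\theta$ be a factor representation with $\ker\theta=\ker\pi_{x,z}$.*

1. *Every nonzero two-sided ideal of $\theta(A)$, closed or not, contains a nonzero $\theta(s_v)$.*
2. *If $x\in X_{\rm d}$, then $P_\theta([x])=1$, and some $\theta(s_v)$ is a minimal projection of $\theta(A)''$.*
3. *If $x\notin X_{\rm d}$, then $P_\theta(X_{\rm d})=0$. If in addition $\theta(A)''$ is of type I, then every nonzero $\theta(s_v)$ is infinite.*

*Proof.* Put $K=\overline{[x]}$.

(1) The points with dense orbit form a dense $G_\delta$ in $K$. By Baire's theorem, one such point $y$ avoids the relative boundaries of all the closed sets $\{y'\in K:\sigma^py'=\sigma^qy'\}$. By (Q1) we may replace $\theta$ by $\pi_{y,z}$.

Let $\lambda_n=y(0,(n,\dots,n))$ and $e_n=\theta(p_{\lambda_n})\neq0$. For $b=\theta(s_\lambda s_\eta^*)$ and all large $n$,
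$$e_nbe_n=\langle b\delta_y,\delta_y\rangle e_n.$$
Indeed, if the map $\eta y'\mapsto\lambda y'$ is undefined at $y$ or moves $y$, both sides eventually vanish. Otherwise that map fixes a neighbourhood of $y$ in $K$, and $b$ acts there as the scalar $z^{d(\lambda)-d(\eta)}$. By density,
$$\|e_nbe_n-\langle b\delta_y,\delta_y\rangle e_n\|\to0\qquad(b\in\theta(A)).$$

Since $\delta_y$ is cyclic, a nonzero ideal $I$ contains some $c$ with $c\delta_y\ne0$. For large $n$, the element $e_nc^*ce_n$ is invertible in $e_n\theta(A)e_n$. Hence $e_n\in I$, and so $\theta(s_{s(\lambda_n)})\in I$.

(2) and (3). We have $\theta(p_\lambda)\ne0$ exactly when $Z(\lambda)$ meets $K$. The saturation of such a cylinder has a nonzero central spectral projection, which must be $1$. So $P_\theta$ is concentrated on the points whose orbit closure is $K$.

If $x\in X_{\rm d}$, then $Z(\lambda)\cap K=\{x\}$ for some $\lambda$, and $[x]$ is the only dense orbit in $K$. Since $\pi_{x,z}(p_\lambda)$ has rank one, $\theta(p_\lambda Ap_\lambda)=\mathbb C\theta(p_\lambda)$. So $\theta(p_\lambda)$, and the equivalent projection $\theta(s_{s(\lambda)})$, are minimal.

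If $x\notin X_{\rm d}$, then $K$ has no isolated points, so no dense orbit in $K$ is discrete. Also $\theta(s_vD)\cong C(Z(v)\cap K)$ is zero or infinite-dimensional. This gives the last assertion. ∎

The next lemma is the classical Glimm–Effros construction (compare [BK, §3.4]). We need it to depend only on the orbit closure and to take values in dense orbits.

**Lemma 5.2.** *There is a Borel map $(X\setminus X_{\rm d})\times2^\omega\to X$, $(x,y)\mapsto j_x(y)$, with the following properties.*

- *The map $j_x$ is continuous and injective, and depends only on $\overline{[x]}$.*
- *We have $j_x(y)\,R\,j_x(y')$ if and only if $y\,E_0\,y'$.*
- *Every $j_x(y)$ has orbit closure $\overline{[x]}$.*

*Proof.* Fix a compatible metric on $X$ and an enumeration $C_1,C_2,\dots$ of the cylinders. Put $K=\overline{[x]}$ and $U_0=X$. We choose cylinders $U_n$ meeting $K$ and elements $h_n\in\Gamma$. Writing $h(w)=h_1^{w_1}\cdots h_n^{w_n}$ for $w\in\{0,1\}^n$, we require:

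(a) $U_n\cup h_nU_n\subset U_{n-1}$;

(b) $g_ih(w)U_n\cap h(w')h_nU_n=\emptyset$ for $i\le n$ and $w,w'\in\{0,1\}^{n-1}$;

(c) $\operatorname{diam}h(w)U_n<1/n$ for $w\in\{0,1\}^n$;

(d) if $C_n$ meets $K$, then some $\Gamma$-translate of $U_n$ lies in $C_n$.

Such a choice exists. The set $[x]\cap U_{n-1}$ is infinite, because $K$ has no isolated points. Pick $x'$ in it. Pick $h_n$ so that $h_nx'$ lies in $U_{n-1}$ but outside the finite set of points $h(w')^{-1}g_ih(w)x'$. Every small enough cylinder around $x'$ then satisfies (a)–(d).

Always take the first admissible pair $(U_n,h_n)$ in a fixed enumeration. This pair depends only on which cylinders meet $K$, and it is a Borel function of $x$.

Let $j_x(y)$ be the unique point of $\bigcap_nh(y_1\dots y_n)U_n$. It lies in $K$, is continuous in $y$, and is Borel in $(x,y)$. By (d) its orbit is dense in $K$. By (b) with $i=0$, the map $j_x$ is injective.

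For $w\in\{0,1\}^n$ we have $j_x(wy)=h(w)j_x(0^ny)$, so eventually equal sequences have $R$-related images. If $y_n\neq y_n'$ and $g,g^{-1}\in\{g_0,\dots,g_n\}$, then (b) gives $gj_x(y)\ne j_x(y')$. So sequences that differ infinitely often have unrelated images. ∎

The last lemma is well known.

**Lemma 5.3.** *Every injective von Neumann algebra $M$ is isomorphic to some $L(E_0|_Y,m)$.*

*Proof.* By (Q7) it suffices to find a Cartan subalgebra. Write $M=\int^\oplus M_t\,d\nu(t)$, with injective factors $M_t$ acting with infinite multiplicity on a fixed Hilbert space. By (Q6), each $M_t$ has a separating unit vector $\xi$, a self-adjoint contraction $h$, and a unitary $u$ normalizing $\{h\}''$, such that
$$\{h\}'\cap M_t=\{h\}'',\qquad\{h,u\}''=M_t,\qquad\langle[h,b]\xi,\xi\rangle=0\quad(b\in M_t).$$
These conditions are Borel in $(t,\xi,h,u)$, since commutants and intersections are Borel operations for the Effros structure [Ta, IV.8]. Select $(\xi_t,h_t,u_t)$ measurably.

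Then $\int^\oplus\{h_t\}''$ is a masa of $M$. It lies in the centralizer of a faithful normal state, so it has a faithful normal expectation. Together with the normalizing unitary $\int^\oplus u_t$, it generates $M$. ∎

## 6. A projective model when the vertex projections are infinite

Call $\pi$ *vertex-infinite* if no nonzero projection $c\pi(s_v)$, with $c$ a central projection of $\pi(A)''$, is finite. Equivalently, in almost every fibre of the central decomposition, every nonzero $\pi_t(s_v)$ is infinite.

For an $R$-quasi-invariant measure $\mu$, let $u_\lambda\in L(R,\mu)$ be the partial isometry of the map $x\mapsto\lambda x$.

**Proposition 6.1.** *Let $\pi\neq0$ be vertex-infinite and let $M=\pi(A)''$. There are a quasi-invariant probability measure $\mu$ on $X$ with $\mu(X_{\rm d})=0$, an invariant Borel map $\zeta:X\to\mathbb T^k$, and an isomorphism $\Phi:L(R,\mu)\to M$, such that*
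$$\rho(s_\lambda)=\Phi\big(\zeta^{d(\lambda)}u_\lambda\big)$$
*defines a vertex-infinite $*$-homomorphism $\rho:A\to M$ with dense range and the same rank as $\pi$. If $A$ is simple, one can take $\zeta=1$.*

*Proof.* **Step 1: parameters.** Let $\pi=\int_T^\oplus\pi_t\,d\nu(t)$ be the central decomposition, and put $M_t=\pi_t(A)''$. The condition $\ker\pi_t=\ker\pi_{x,z}$ is Borel in $(t,x,z)$, because it says that $\|\pi_t(a)\|=\|\pi_{x,z}(a)\|$ for all $a$ in a countable dense set. By (Q1) and measurable selection, after discarding a null set there are Borel maps $t\mapsto x_t,z_t$ with
$$\ker\pi_t=\ker\pi_{x_t,z_t}.$$
If $A$ is simple, take $z_t=1$. Put $K_t=\overline{[x_t]}$. By Lemma 5.1(2) we may assume that $x_t\notin X_{\rm d}$ for all $t$.

**Step 2: the measure.** The algebra $M$ is injective because $A$ is nuclear. It is properly infinite because $\pi$ is vertex-infinite. By Lemma 5.3, identify $M$ with $L(E_0|_Y,m)$. After discarding a null set, the inclusion of the centre $L^\infty(T,\nu)$ in $L^\infty(Y,m)$ is induced by an invariant Borel map $\beta:Y\to T$ with $\beta_*m\sim\nu$. Define
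$$\iota:Y\to X,\qquad\iota(y)=j_{x_{\beta(y)}}(y).$$

If $y\,E_0\,y'$, then $\beta(y)=\beta(y')$, so $\iota(y)\,R\,\iota(y')$. Conversely, suppose $\iota(y)\,R\,\iota(y')$. Taking orbit closures gives $K_{\beta(y)}=K_{\beta(y')}$. Hence the two maps $j_{x_{\beta(y)}}$ and $j_{x_{\beta(y')}}$ coincide, and so $y\,E_0\,y'$. The same argument shows that $\iota$ is injective. Thus $B=\iota(Y)$ is Borel, and $\iota$ is a Borel isomorphism from $E_0|_Y$ onto $R|_B$.

Put
$$\mu=\sum_{i\ge0}2^{-i-1}(g_i\iota)_*m.$$
This measure is quasi-invariant. It is concentrated on the saturation $[B]$, which is disjoint from $X_{\rm d}$. Quasi-invariance of $m$ gives $\mu|_B\sim\iota_*m$. Hence $1_BL(R,\mu)1_B\cong M$.

The projection $1_B$ is therefore properly infinite. It has central support $1$, so it is equivalent to $1$. Conjugating by an isometry with range projection $1_B$ gives an isomorphism $\Phi:L(R,\mu)\to M$.

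Let $t(\cdot):[B]\to T$ be the invariant extension of $\beta\circ\iota^{-1}$. Then $\Phi(f\circ t)=f$ for $f\in L^\infty(T,\nu)$. Moreover $\overline{[x]}=K_{t(x)}$ for every $x\in[B]$.

**Step 3: range and kernels.** Put $\zeta(x)=z_{t(x)}$ on $[B]$, and $\zeta=1$ elsewhere. The coordinates of $\zeta$ are central unitaries, so the elements $\zeta^{d(\lambda)}u_\lambda$ form a Cuntz–Krieger family. Their range projections generate $L^\infty(X,\mu)$, which contains the coordinates of $\zeta$. So the von Neumann algebra they generate contains every $u_\lambda$, and $\rho$ has dense range.

On $L^2(R)$ we have
$$\Phi^{-1}\rho=\int^\oplus\pi_{x,\zeta(x)}\,d\mu(x).$$
By (Q1), $\ker\pi_{x,\zeta(x)}=\ker\pi_{t(x)}$ for $x\in[B]$. Hence $\|c\rho(a)\|=\|c\pi(a)\|$ for every central projection $c$ and every $a\in A$. Disintegrating $\rho$ over $T$, we get $\rho_t(A)''=M_t$ and $\ker\rho_t=\ker\pi_t$ almost everywhere.

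**Step 4: $\rho$ is vertex-infinite.** Suppose $c1_{Z(v)}$ is nonzero and finite in $L(R,\mu)$, where $c=1_{T'}\circ t$. Shrinking $T'$ while keeping it non-null, we may assume that $Z(v)$ meets $K_t$ for every $t\in T'$.

For such $t$, every point of the compact set $j_{x_t}(2^\omega)$ has an orbit that meets $Z(v)$. Hence
$$j_{x_t}(2^\omega)\subset\bigcup_{i\le N}g_iZ(v)$$
for some $N$. The right side is closed, so the inclusion can be tested on a countable dense subset of $2^\omega$. It is therefore a Borel condition on $t$. Shrinking $T'$ again, we may take $N$ independent of $t$. Then
$$0\ne c1_B\le\bigvee_{i\le N}c1_{g_iZ(v)}.$$
The right side is a finite projection. This contradicts the proper infiniteness of $1_B$.

**Step 5: ranks.** Fix $t$ outside a null set, and let $\theta$ be $\pi_t$ or $\rho_t$. The elements of $\theta(A)$ whose range projection is finite in $M_t$ form a two-sided ideal. This ideal contains no nonzero $\theta(s_v)$, so it is zero by Lemma 5.1(1).

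The kernels of $\pi_t$ and $\rho_t$ agree. So the range projections of $\pi_t(a)$ and $\rho_t(a)$ are both zero or both infinite. They are thus equivalent in almost every $M_t$, and the range projections of $\pi(a)$ and $\rho(a)$ are equivalent in $M$. ∎

## 7. Proof of Theorem A

Let $M=\pi(A)''$. For each vertex $v$, let $c_v$ be the largest central projection below the central support of $\pi(s_v)$ such that $c_v\pi(s_v)$ is finite. Put $c_0=\bigvee_vc_v$. Split $\pi=\pi_0\oplus\pi_1$ and $M=M_0\oplus M_1$ along $c_0$ and $1-c_0$. In the central decomposition, $c_0$ corresponds to the fibres in which some $\pi_t(s_v)$ is nonzero and finite.

We have
$$c_v=\bigvee_{g\in\Gamma}c_vP_\pi(gZ(v)),$$
and each term is finite. So Proposition 4.3 applies to $\pi_0$, which is therefore projective.

The representation $\pi_1$ is vertex-infinite. Let $\rho_1:A\to M_1$ be given by Proposition 6.1, or put $\rho_1=0$ if $\pi_1=0$. The operators $\rho_1(s_\lambda)$ normalize the Cartan subalgebra $\rho_1(D)''=\Phi(L^\infty(X,\mu))$. So $\rho_1$, acting on $(1-c_0)H$, is projective by Lemma 4.2.

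The representations $\pi_0$ and $\rho_1$ are disjoint. Otherwise they would have quasi-equivalent nonzero central summands. But every central summand of $\rho_1$ is vertex-infinite, and no nonzero central summand of $\pi_0$ is.

Hence $\rho=\pi_0\oplus\rho_1$ has dense range in $M$. It has the same rank as $\pi$. By Theorem 3.1,
$$\pi\circ\alpha\ \text{ is unitarily equivalent to }\ \rho=\pi_0\oplus\rho_1\tag{$*$}$$
for some $\alpha\in\operatorname{AInn}(A)$. Direct sums of projective representations are projective, so **(1)** follows.

**Proof of (2).** Both conditions imply that $\pi$ is multiplicity-free: if $\pi\circ\alpha$ is monic, then $\pi(A)'$ lies in a masa. So assume that $\pi$ is multiplicity-free. Almost every $\pi_t$ is then irreducible. Choose $x_t,z_t$ with $\ker\pi_t=\ker\pi_{x_t,z_t}$, by the selection used in Step 1 of §6.

Suppose first that $\pi^{\rm dp}$ is monic. Lemma 5.1(2),(3) gives $c_0=P_\pi(X_{\rm d})$. So
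$$\rho=\pi^{\rm dp}\oplus\pi'\oplus\rho_1,$$
with spectral measures carried by the disjoint sets $X_{\rm dp}$, $X_{\rm d}\setminus X_{\rm dp}$ and $X\setminus X_{\rm d}$.

Let $\theta$ be $\pi'$ or $\rho_1$. Then $\theta(D)''$ is a masa in $\theta(A)''$, by Proposition 4.3 or by construction. Since $\theta(A)'$ is abelian, it is the centre of $\theta(A)''$, and hence it lies in $\theta(D)''$. Therefore $\theta(D)'\subset\theta(A)''$, which gives $\theta(D)'=\theta(D)''$.

As the three spectral measures are mutually singular, $\rho(D)''$ is the direct sum of three masas. So $\rho$ is monic, and $(*)$ applies.

Conversely, suppose $\pi\circ\alpha$ is monic for some $\alpha\in\operatorname{AInn}(A)$. We have $\ker(\pi_t\circ\alpha)=\ker\pi_t$. By Lemma 5.1, both $P_\pi(X_{\rm dp})$ and $P_{\pi\circ\alpha}(X_{\rm dp})$ equal the central projection of $\{t:x_t\in X_{\rm dp}\}$.

For these $t$, the irreducible representations $\pi_t$ and $\pi_t\circ\alpha$ have the same kernel, and their ranges contain the compact operators. They are therefore equivalent. Integrating, $\pi^{\rm dp}$ is equivalent to $(\pi\circ\alpha)^{\rm dp}$, which is monic.

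**Proof of (3).** Let $A$ be simple, so that $\zeta=1$. Suppose first that $\pi_0=0$. By Lemma 4.2 and (Q5), $\rho$ is a direct sum of representations on spaces $L^2(R\cap(X\times E_i))$. On each of them, $s_\lambda$ acts through the measure-preserving map $(x,x')\mapsto(\lambda x,x')$, with no multiplier. So $\rho$ is semibranching.

The condition $\pi_0=0$ holds if $M$ is of type III. It also holds if $A$ is purely infinite, since then every $s_v$ is infinite and every nonzero representation is faithful.

Now let $\pi$ be multiplicity-free, so that $c_0=P_\pi(X_{\rm d})$. If $\pi_0=0$, then $\rho$ is semibranching on some $\Omega$, and it is monic by the proof of (2). The sets $\Omega_\lambda$ then generate $L^\infty(\Omega)$. This identifies $\Omega$ with $X$ modulo null sets, and identifies $\tau_\lambda$ with prefixing by $\lambda$.

If $\pi_0\ne0$, there is some $x\in X_{\rm d}$. The range of $\pi_{x,1}$ contains the compact operators, so by simplicity $A$ is elementary. Then $\pi$ is equivalent to $\pi_{x,1}$, which is semibranching for counting measure on $[x]$. ∎

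## 8. Proof of Theorem B

If $x\in X_{\rm d}$, then $\pi_{x,z}(A)$ contains the compact operators. If $x\notin X_{\rm d}$, it contains no nonzero compact operator, by Lemma 5.1(1),(3). With (Q1), this recovers the known fact that $A$ is of type I exactly when $X_{\rm d}=X$.

**Proof of (1).** If $X_{\rm d}=X$, then by Lemma 5.1(2) no nonzero representation is vertex-infinite. So every $\pi$ equals $\pi_0$ and is projective.

Now let $x_0\notin X_{\rm d}$, and put $j=j_{x_0}$. We twist a semibranching representation by a product-type cocycle, a standard device in ergodic theory.

Choose $\gamma_1,\gamma_2$ generating a dense subgroup of $SU(2)$, and put $\gamma_{n+2}=\gamma_n$. Define
$$b_n(y)=\gamma_1^{y_1}\cdots\gamma_n^{y_n},\qquad \kappa(y,y')=b_n(y)b_n(y')^{-1}\quad(y\,E_0\,y',\ n\text{ large}).$$
Then $\kappa$ is a well-defined Borel cocycle on $E_0$.

Let $m$ be the fair coin measure on $2^\omega$, and put $\mu=\sum_i2^{-i-1}(g_ij)_*m$. This measure is quasi-invariant, and it is ergodic by the zero–one law. On the saturation of $j(2^\omega)$, choose a Borel map $q$ into $2^\omega$ with $j(q(x))\,R\,x$ and $q\circ j=\mathrm{id}$. Let $f_\lambda\ge0$ be the functions of the semibranching system on $(X,\mu)$. On $L^2(X,\mu;\mathbb C^2)$ put
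$$(\pi(s_\lambda)\xi)(\lambda x)=f_\lambda(\lambda x)\,\kappa(q(\lambda x),q(x))\,\xi(x),$$
with value $0$ off $Z(\lambda)$. By the cocycle identity this is a representation, and $\pi(D)''=L^\infty(X,\mu)\otimes1$.

Suppose a masa $\mathcal B$ is normalized by all the $\pi(s_\lambda)$. It contains $\pi(D)''$, so $\mathcal B=\int^\oplus\mathcal B_x\,d\mu(x)$, where $\mathcal B_x$ lies in the space $Q\cong\mathbb{RP}^2$ of masas of $M_2(\mathbb C)$. Put $F(y)=\mathcal B_{j(y)}$. Normalization gives
$$F(y)=\kappa(y,y')\cdot F(y')$$
for all $E_0$-related $y,y'$ in a conull set, where $SU(2)$ acts by conjugation.

Give $Q$ an invariant metric $d_Q$. The space $Q$ is compact and has no $SU(2)$-fixed point, so
$$\delta=\min_{\mathcal A\in Q}\big(d_Q(\gamma_1\mathcal A,\mathcal A)+d_Q(\gamma_2\mathcal A,\mathcal A)\big)>0.$$
Let $\phi_n$ flip the $n$th coordinate. If $y_{n+1}=y_{n+2}=0$, then
$$\kappa(\phi_{n+i}y,y)=b_n(y)\gamma_{n+i}b_n(y)^{-1}\qquad(i=1,2).$$
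Apply the definition of $\delta$ to $\mathcal A=b_n(y)^{-1}F(y)$, and integrate over these $y$. For every $n$ this gives
$$\sum_{i=1}^2\int d_Q(F(\phi_{n+i}y),F(y))\,dm(y)\ge\delta/4.$$
But the left side tends to $0$, because $F$ can be approximated in mean by functions of finitely many coordinates. So no such masa exists, and $\pi$ is not projective by Lemma 4.1.

A nontrivial projection in $\pi(A)'$ would be an equivariant field of projections in $M_2(\mathbb C)$, of rank one almost everywhere by ergodicity. Together with $\pi(D)$ it would generate a normalized masa. Hence $\pi$ is irreducible.

**Proof of (2).** By (1), the condition $X_{\rm d}=X$ is necessary. Suppose that $x\in X_{\rm dp}$, with $\sigma^px=\sigma^qx$ and $p\ne q$. Put $\lambda=x(0,p)$ and $\eta=x(0,q)$. After adding a large vector to both $p$ and $q$, we have $Z(\eta)\cap[x]=\{x\}$. Choose $z$ with $z^{p-q}=-1$. Then
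$$\pi_{x,z}(s_\lambda s_\eta^*)=-\pi_{x,z}(p_\eta)\ne0.$$
This cannot happen in a semibranching representation, where the images of both $s_\lambda s_\eta^*$ and $p_\eta$ preserve nonnegative functions.

Conversely, suppose $X_{\rm d}=X$ and $X_{\rm dp}=\emptyset$, so that $G$ has trivial isotropy. In each orbit, select the point lying in the first cylinder that meets that orbit exactly once. This gives a Borel transversal $X_0$. Partition $X$ into Borel sets $g_iF_i$ with $F_i\subset X_0$. Let $B_i$ be the bisection that implements $g_i$ on $F_i$.

Given $\pi$, use the spectral theorem to write $P_\pi(X_0)H=L^2(\Omega_0)$, with $P_\pi(F)=1_{\psi^{-1}(F)}$ for a Borel map $\psi:\Omega_0\to X_0$. The partial isometries $\pi(B_i)$ identify $H$ with $\bigoplus_iL^2(\psi^{-1}(F_i))$.

Each bisection $B_l^{-1}Z(\lambda,s(\lambda))B_i$ has its source and range in $X_0$, so it consists of units. Every matrix entry $\pi(B_l)^*\pi(s_\lambda)\pi(B_i)$ is therefore multiplication by an indicator function. So $\pi(s_\lambda)$ is induced by a measure-preserving partial bijection of $\bigsqcup_i\psi^{-1}(F_i)$, and $\pi$ is semibranching. ∎

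## References

[BK] H. Becker, A. S. Kechris, *The Descriptive Set Theory of Polish Group Actions*, Cambridge Univ. Press, 1996.

[BJ] S. Bezuglyi, P. Jorgensen, Representations of Cuntz–Krieger relations, dynamics on Bratteli diagrams, and path-space measures, Contemp. Math. 650 (2015).

[BD] F. F. Bonsall, J. Duncan, *Complete Normed Algebras*, Springer, 1973.

[BSW] A. Brothier, A. Sims, D. Wijesena, Classification of representations of higher-rank graph C\*-algebras, arXiv:2604.15883.

[CGNN] A. Ciuperca, T. Giordano, P. W. Ng, Z. Niu, Amenability and uniqueness, Adv. Math. 240 (2013).

[Co] A. Connes, Classification of injective factors, Ann. of Math. 104 (1976).

[CFW] A. Connes, J. Feldman, B. Weiss, An amenable equivalence relation is generated by a single transformation, Ergodic Theory Dynam. Systems 1 (1981).

[Di] J. Dixmier, *C\*-Algebras*, North-Holland, 1977.

[DJK] R. Dougherty, S. Jackson, A. S. Kechris, The structure of hyperfinite Borel equivalence relations, Trans. Amer. Math. Soc. 341 (1994).

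[DJ] D. Dutkay, P. Jorgensen, Monic representations of the Cuntz algebra and Markov measures, J. Funct. Anal. 267 (2014).

[ER] B. Eidt, D. Royer, Representations of C\*-algebras of row-countable graphs and unitary equivalence, arXiv:1910.13304.

[FGG] C. Farsi, E. Gillaspy, D. Gonçalves, Irreducibility and monicity for representations of $k$-graph C\*-algebras, arXiv:2102.02910.

[FGJKP1] C. Farsi, E. Gillaspy, P. Jorgensen, S. Kang, J. Packer, Separable representations of higher-rank graphs, arXiv:1709.00592.

[FGJKP2] The same authors, Monic representations of finite higher-rank graphs, arXiv:1804.03455.

[FGJKP3] The same authors, Purely atomic representations of higher-rank graph C\*-algebras, arXiv:1806.03570.

[FM] J. Feldman, C. C. Moore, Ergodic equivalence relations, cohomology, and von Neumann algebras I, II, Trans. Amer. Math. Soc. 234 (1977).

[FKK] H. Futamura, N. Kataoka, A. Kishimoto, Type III representations and automorphisms of some separable nuclear C\*-algebras, J. Funct. Anal. 197 (2003).

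[GN] T. Giordano, P. W. Ng, Some consequences of von Neumann algebra uniqueness, arXiv:1208.0120.

[GR] D. Gonçalves, D. Royer, Unitary equivalence of representations of graph algebras and branching systems, arXiv:0911.4631.

[Ha] U. Haagerup, Connes' bicentralizer problem and uniqueness of the injective factor of type III₁, Acta Math. 158 (1987).

[HW] S. Hua, S. White, Uniqueness for embeddings of nuclear C\*-algebras into type II₁ factors, arXiv:2601.08779.

[Ka] R. V. Kadison, Diagonalizing matrices, Amer. J. Math. 106 (1984).

[Ki] A. Kishimoto, The representations and endomorphisms of a separable nuclear C\*-algebra, Internat. J. Math. 14 (2003).

[KOS] A. Kishimoto, N. Ozawa, S. Sakai, Homogeneity of the pure state space of a separable C\*-algebra, arXiv:math/0110152.

[Kr] W. Krieger, On ergodic flows and the isomorphism of factors, Math. Ann. 223 (1976).

[KP] A. Kumjian, D. Pask, Higher rank graph C\*-algebras, New York J. Math. 6 (2000).

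[SW] A. Sims, D. P. Williams, The primitive ideals of some étale groupoid C\*-algebras, arXiv:1501.02302.

[Ta] M. Takesaki, *Theory of Operator Algebras I–III*, Springer.
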